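\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\oM}{\overline{M}}
\newcommand{\vp}{\varphi}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\adj}{\operatorname{adj}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The essential spectrum of rotating gas planets without truncation}
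\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the essential spectrum of a rotating, self-gravitating gas planet whose density and sound speed vanish at the surface. The squared Brunt-V\"ais\"al\"a frequency $N^2$ may blow up there with either sign, so that polytropes of every index are included. This extends a theorem of de Hoop, Holman and Iantchenko on truncated planets. We require the negative part of $N^2$ to have a finite or infinite limit at the surface, and we show that without this condition the essential spectrum can leave the real and imaginary axes. The proofs use a duality between displacement and pressure, a weighted Lopatinskii condition and a Hardy inequality.
\end{abstract}

\section{Introduction}

We determine the essential spectrum of a uniformly rotating, self-gravitating, inviscid gas planet that extends all the way to the vacuum. At the surface of such a planet the density vanishes like a power $m>0$ of the depth, the squared sound speed vanishes linearly, and the squared Brunt-V\"ais\"al\"a frequency $N^2$ may blow up like the inverse of the depth. We assume no symmetry, and we allow a rigid core. If $\min(N^2,0)$ has a limit, possibly $-\infty$, at each point of the surface, then the essential spectrum is the union of a real and an imaginary interval. We compute both; either can be unbounded. For a polytrope of index $m$ with adiabatic index $\gamma$, rotating with angular velocity $\Omega$, the result reads
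\begin{equation}\label{eq:poly}
\sigma_{ess}(L)=
\begin{cases}
\ii\RR, & \gamma>1+1/m,\\
\ii\,[-2|\Omega|,2|\Omega|], & \gamma=1+1/m,\\
\RR\cup \ii\,[-2|\Omega|,2|\Omega|], & \gamma<1+1/m,
\end{cases}
\end{equation}
where $L(\lambda)$ is the pencil governing motions proportional to $e^{\lambda t}$.

The closest earlier work is that of de Hoop, Holman and Iantchenko \cite{dHHI}. Building on Valette \cite{Valette}, they computed the essential spectrum of \emph{truncated} planets, in which density and sound speed stay positive up to the boundary and $N^2$ is bounded. They left the removal of the truncation as an open problem \cite[Section 7]{dHHI}. Our Theorem~\ref{thm:main} solves it and contains their Theorem~1. For incompressible fluids in rigid containers, Ralston \cite{Ralston} analyzed the inertial spectrum, and Vidal and Colin de Verdi\`ere \cite{VCdV,CdVV} analyzed inertia-gravity waves with constant stratification, including waves trapped at the wall.

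For stars, Dyson and Schutz \cite{DS} obtained bounds on the full spectrum. Faierman, Lifschitz, Mennicken and M\"oller \cite{FLMM} computed parts of the essential spectrum of a differentially rotating star at a fixed azimuthal wave number, and left open whether there is more. Makino \cite{Makino} considered rotating stars with a vacuum boundary and bounded $N^2$. He found intervals of spectrum for an auxiliary first-order system, which transfer to the original problem under an additional supposition. Lin, Wang and Zhu \cite{LWZ} treated stability and convective instability of non-rotating stars with a vacuum boundary. Colin de Verdi\`ere, Dietze, de Hoop and Tr\'elat \cite{CDHT} proved Weyl laws for a scalar acoustic model with vanishing sound speed. To our knowledge, the whole essential spectrum of a rotating, stratified body with a vacuum boundary had not been identified, even for bounded $N^2$.

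The difficulty is to decide whether the surface produces essential spectrum of its own. Singular endpoints of ordinary differential systems can do so; see Ibrogimov, Siegl and Tretter \cite{IST}. Moreover, a polytropic surface layer traps infinitely many families of waves. They were computed by Lamb \cite{Lamb} without rotation, and by Hindman and Jain \cite{HJ,JH} with rotation, in which case they include overstable thermal Rossby waves. We prove that they add nothing to the essential spectrum under our condition on $N^2$. In Theorem~\ref{thm:off} we use the overstability to show that this condition cannot be dropped: there are planets with bounded $N^2$ and essential spectrum off both axes. This never happens for truncated planets.

The method of \cite{dHHI} relies on a semibounded energy, a Helmholtz-type decomposition with bounded off-diagonal blocks, and a uniformly elliptic boundary value problem. Each of these can fail at a vacuum boundary. We place the buoyancy in the norm instead, and pass by duality to a scalar equation of Poincar\'e type for the pressure. We then estimate this equation near each surface point. Where the stratification is asymptotically stable or neutral, the equation is sectorial. Where $N^2$ has a finite negative limit, we solve a degenerate half-space problem by the Laplace transform. Where $N^2\to-\infty$, a Hardy inequality shows that buoyancy dominates compressibility. The last estimate also yields self-adjointness of the stiffness operator, which is then not semibounded.

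\section{Acousto-gravitational system with a vacuum boundary}\label{sec:system}

The fluid occupies a bounded connected open set $M\subset\RR^3$ with $C^2$ boundary and inward unit normal $n$. The free surface $\Sigma$ is one component of $\partial M$, or is empty. The remainder $\Gamma=\partial M\setminus\Sigma$, which may also be empty, is a rigid wall. We denote the equilibrium density and sound speed by $\rho$ and $c$, and the effective gravity by $g=\nabla\psi$. Here $-\psi$ is the sum of the gravitational and centrifugal potentials, although we will use no equation for $\psi$. We set
\[
s=\frac{\nabla\rho}{\rho}-\frac{g}{c^2},\qquad N^2=s\cdot g,\qquad \sN=gs^T,\qquad \hat g=\frac{g}{|g|},\qquad R_wu=w\times u .
\]
The dot product is bilinear. As in \cite{dHHI}, we study the pencil
\[
L(\lambda)=F(\lambda)+A_2,\qquad F(\lambda)=\lambda^2+2\lambda R_\Omega,
\]
in which, formally,
\[
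\rho A_2u=-\nabla\big[c^2(\nabla\cdot(\rho u)-\rho s\cdot u)\big]+(\nabla\cdot(\rho u))\,g+\rho\nabla S(\rho u).
\]
Here $S(v)\in\dot H^1(\RR^3)$ solves $\Delta S(v)=-4\pi G\,\nabla\cdot v$, with $v$ extended by zero. Writing $D\vp=\nabla\vp+s\vp$ and $Ku=\nabla S(\rho u)$, we have
\begin{equation}\label{eq:A2}
A_2u=D\vp+\sN u+Ku,\qquad \vp=-(c^2\nabla\cdot u+g\cdot u),
\end{equation}
and $\rho\vp$ is the dynamic pressure. Our hypotheses are as follows, where $a\simeq b$ means $C^{-1}b\le a\le Cb$.
\begin{itemize}
\item[(H1)] $\psi\in C^2(\oM)$, and $\psi=0$ and $g\cdot n>0$ on $\Sigma$.
\item[(H2)] $\rho\in C^1(M\cup\Gamma)$ and $c\in C(M\cup\Gamma)$ are positive, and $\nabla\rho\times g=0$.
\end{itemize}
The last condition expresses hydrostatic equilibrium. It implies that $\rho=r(\psi)$ near $\Sigma$ for some function $r$, and that $\sN=N^2\hat g\hat g^T$ is symmetric (and zero where $g=0$).
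\begin{itemize}
\item[(H3)] One of the following holds.

\emph{Truncated case:} $\rho\in C^1(\oM)$ and $c\in C(\oM)$ are positive on $\oM$. We put $m=0$.

\emph{Untruncated case:} $\Sigma\neq\emptyset$, $r(0+)=0$, the function $z^{1-m}r'(z)$ has a finite positive limit as $z\to0+$ for some $m>0$, and $c^2\simeq\psi$ near $\Sigma$.
\item[(H4)] At each point of $\Sigma$, the function $\min(N^2,0)$ has a limit in $[-\infty,0]$.
\end{itemize}
We assume (H1)--(H3) throughout, and (H4) only where stated. In the truncated case (H4) is automatic. It also holds whenever $N^2\geq0$ near $\Sigma$. Near an untruncated surface,
\begin{equation}\label{eq:near}
\rho\simeq\psi^m,\qquad r'/r\simeq c^{-2},\qquad s=(r'/r-c^{-2})\,g .
\end{equation}

We now introduce the weak formulation. Let $H=L^2(M,\rho\dd x)^3$, with inner product $\langle u,v\rangle=\int_M\rho\,u\cdot\bar v\dd x$ and norm $\|\cdot\|$. Put
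\[
W=\Id+|N^2|\,\hat g\hat g^T,\qquad \|u\|_\pm=\|W^{\pm1/2}u\| .
\]
These norms define spaces $H_+\subset H\subset H_-$, and $H_-=H_+^*$. (All dual spaces consist of antilinear functionals.) Let $Y=L^2(\oM,\mu)$ for the finite measure
\[
\mathrm{d}\mu=\rho c^{-2}\dd x+\rho|g|^{-1}\dd S|_\Sigma ,
\]
whose surface part vanishes in the untruncated case. Near $\Sigma$ we have $|W^{-1/2}s|^2\le|s|/|g|\le Cc^{-2}$. Hence
\begin{equation}\label{eq:sbound}
\|s\phi\|_-\le C\|\phi\|_Y ,
\end{equation}
and $D$ maps $C^1(\oM)$ into $H_-$. The energy space $\cE$ consists of those $u\in H_+$ for which there is an element $D^*u\in Y$, necessarily unique, with
\begin{equation}\label{eq:Dstar}
\langle u,D\phi\rangle=(D^*u,\phi)_Y\qquad\text{for all }\phi\in C^1(\oM).
\end{equation}
It is a Hilbert space with $\|u\|_\cE^2=\|u\|_+^2+\|D^*u\|_Y^2$. Integration by parts shows that $\cE$ contains every $u\in C^1(\oM)^3$ tangent to $\Gamma$. For such $u$, the function $D^*u$ equals the $\vp$ of \eqref{eq:A2} in $M$, and equals $-g\cdot u$ on a truncated surface. The form
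\[
a_2(u,v)=(D^*u,D^*v)_Y+\langle\sN u,v\rangle+\langle Ku,v\rangle
\]
is bounded and Hermitian on $\cE$, and so defines $\cA:\cE\to\cE^*$. We let $A_2$ be the restriction of $\cA$ to $\{u\in\cE:\cA u\in H\}$. In Appendix~\ref{app:domain} we check that this is the operator of \cite{dHHI} for truncated planets, and that of \cite{Makino} for the stars considered there.

Following \cite{dHHI}, the essential spectrum $\sigma_{ess}(L)$ is the set of $\lambda$ for which $L(\lambda)$, on the domain of $A_2$, is not Fredholm. It is convenient to work with the bounded operators
\[
\cL(\lambda)=F(\lambda)+\cA,\qquad \cL_0(\lambda)=\cL(\lambda)-K
\]
from $\cE$ to $\cE^*$. The second one is the Cowling approximation.

\begin{lemma}\label{lem:K}
The operator $K:\cE\to H$ is compact.
\end{lemma}

\begin{proof}
The natural map $H^1(M)\to Y$ is compact. In the truncated case this follows from Rellich's theorem and compactness of the trace. In the untruncated case, the trace theorem on the level surfaces of $\psi$ bounds the integral of $|\phi|^2\dd\mu$ over an $\epsilon$-collar of $\Sigma$ by $C\epsilon^m\|\phi\|_{H^1}^2$, and Rellich's theorem applies outside the collar.

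By \eqref{eq:sbound} and \eqref{eq:Dstar}, $|\langle u,\nabla\phi\rangle|\le C\|u\|_\cE\|\phi\|_Y$ for $\phi\in C^1(\oM)$, and hence for $\phi\in H^1(M)$. If $u_j\rightharpoonup0$ in $\cE$, then $\Phi_j=S(\rho u_j)\rightharpoonup0$ in $H^1(M)$, and
\[
\|\nabla\Phi_j\|_{L^2(\RR^3)}^2=-4\pi G\langle u_j,\nabla\Phi_j\rangle\le C\|\Phi_j\|_Y\to0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sa}
Suppose that $\cA\pm\ii:\cE\to\cE^*$ are Fredholm, as is the case if $N^2$ is bounded below. Then $A_2$ is self-adjoint, and $L(\lambda)$ and $\cL(\lambda)$ have the same kernel and isomorphic cokernels. In particular, $\lambda\in\sigma_{ess}(L)$ if and only if $\cL_0(\lambda)$ is not Fredholm.
\end{lemma}

\begin{proof}
If $N^2$ is bounded below, then $a_2(u,u)\ge\|u\|_\cE^2-C\|u\|^2$, and $\cA\pm\ii$ are invertible by the Lax-Milgram theorem. In general, taking imaginary parts shows that $\cA\pm\ii$ are injective. They are adjoint to each other, so they are bijective if they are Fredholm. Then $A_2$ is symmetric and $A_2\pm\ii$ are onto $H$, which makes $A_2$ densely defined and self-adjoint.

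If $\cL(\lambda)u\in H$, then $u$ lies in the domain of $A_2$. Thus the kernels agree, and the natural map $H/\operatorname{Ran}L(\lambda)\to\cE^*/\operatorname{Ran}\cL(\lambda)$ is injective. It is surjective because every element of $\cE^*$ has the form $(\cA+\ii)u=\cL(\lambda)u+(\ii-F(\lambda))u$. The last assertion follows from Lemma~\ref{lem:K}.
\end{proof}

\section{Reduction to the pressure and localization}\label{sec:reduction}

Consider the matrix functions
\[
V=F(\lambda)+\sN,\qquad \widetilde V=W^{-1/2}VW^{-1/2}.
\]
The second is bounded on $M$. We call $\lambda$ \emph{regular} if $\widetilde V^{-1}$ exists and is bounded on $M$, so that $V:H_+\to H_-$ is an isomorphism. Let $X$ be the completion of $C^1(\oM)$ in the norm $\|\vp\|_X^2=\|D\vp\|_-^2+\|\vp\|_Y^2$. For regular $\lambda$, the form
\[
b(\vp,\phi)=\langle V^{-1}D\vp,D\phi\rangle+(\vp,\phi)_Y
\]
defines a bounded operator $\cB(\lambda):X\to X^*$, with adjoint $\cB(-\bar\lambda)$. The next proposition is an instance of matricial coupling \cite{BGK}.

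\begin{proposition}\label{prop:dual}
For regular $\lambda$, the operator $\cL_0(\lambda)$ is Fredholm if and only if $\cB(\lambda)$ is.
\end{proposition}

\begin{proof}
Let $Z=H_+\oplus Y$, so that $Z^*=H_-\oplus Y$. We embed $\cE$ in $Z$ by $u\mapsto(u,D^*u)$, and $X$ in $Z^*$ by $\vp\mapsto(D\vp,-\vp)$. By \eqref{eq:Dstar}, these closed subspaces are each other's annihilators. Thus $\cE^*=Z^*/X$ and $X^*=Z/\cE$. Let $\cV=V\oplus\Id:Z\to Z^*$. Then $\cL_0(\lambda)$ and $\cB(\lambda)$ are $\cV|_\cE$ and $\cV^{-1}|_X$, followed by the quotient maps. Their kernels are $\cE\cap\cV^{-1}X$ and $\cV\cE\cap X$. Their cokernels are $Z^*/(\cV\cE+X)$ and $Z/(\cE+\cV^{-1}X)$. The isomorphism $\cV$ identifies both pairs.
\end{proof}

We say that the \emph{local estimate} holds at $x_0\in\oM$ if there are a constant $C$ and a neighborhood of $x_0$ such that
\[
\|\vp\|_X\le C\|\cB(\lambda)\vp\|_{X^*}
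\]
for all $\vp\in C^1(\oM)$ supported in that neighborhood.

\begin{lemma}\label{lem:local}
For regular $\lambda$, the operator $\cB(\lambda)$ is Fredholm if and only if the local estimate holds at every point of $\oM$, for both $\lambda$ and $-\bar\lambda$.
\end{lemma}

\begin{proof}
If the estimate fails at $x_0$, there are unit vectors $\vp_j\in X$ with supports shrinking to $x_0$ and $\cB\vp_j\to0$. They converge weakly to zero, so $\cB$ is not Fredholm.

For the converse, note that $X\to L^2(M,\rho\dd x)$ is compact. Indeed, away from an untruncated surface the norm of $X$ controls that of $H^1$, while the integral of $\rho|\vp|^2$ over an $\epsilon$-collar of such a surface is at most $C\epsilon\|\vp\|_Y^2$. Multiplication by $\chi\in C^1(\oM)$ is bounded on $X$, and
\[
b(\chi\vp,\phi)-b(\vp,\chi\phi)=\langle V^{-1}\vp\nabla\chi,D\phi\rangle-\langle V^{-1}D\vp,\phi\nabla\chi\rangle
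\]
for real $\chi$. So $\cB\chi-\chi\cB$ is compact. A finite partition of unity $\{\chi_i\}$ gives
\[
\|\vp\|_X\le C\|\cB\vp\|_{X^*}+C\sum_i\|(\cB\chi_i-\chi_i\cB)\vp\|_{X^*}.
\]
Hence $\cB(\lambda)$ has finite-dimensional kernel and closed range. The same is true of its adjoint.
\end{proof}

We next relate the local estimate at $x_0\in\partial M$ to a problem on the half-line. Write $n=n(x_0)$, $z=n\cdot x$ and $\RR^3_+=\{z>0\}$. We flatten $M$ to $\RR^3_+$ by a local $C^1$ diffeomorphism which sends $x_0$ to $0$ and has differential $\Id$ there. If $x_0\in\Sigma$, we arrange that $z=\psi/|g(x_0)|$. If $x_0\in\Gamma$, we read $m$ as $0$. In all cases $\rho=r_0z^m(1+o(1))$ as $x\to0$, with $r_0>0$. Let $\|\cdot\|_m$ be the norm of $L^2(\RR^3_+,z^m\dd x)$.

For $f\in C^1_c[0,\infty)$, integration by parts gives
\begin{equation}\label{eq:1d}
(m+1)\int z^m|f|^2\le2\int z^{m+1}|ff'|,\qquad m\int z^{m-1}|f|^2\le2\int z^m|ff'|,
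\end{equation}
where $m\int z^{m-1}|f|^2$ is replaced by $|f(0)|^2$ if $m=0$. Suppose that $N^2$ is bounded near $x_0$. Then so are $s$ and $W$, and for $\vp$ supported in $|x|\le\epsilon$, with $\epsilon$ small, we obtain
\begin{equation}\label{eq:small}
\|\vp\|_Y^2\le C\epsilon\|\nabla\vp\|_m^2,\qquad \|\vp\|_X\simeq\|\nabla\vp\|_m .
\end{equation}
For real $k\perp n$, $k\neq0$, let $\cH_m$ be the completion of $C_c^1[0,\infty)$ in any of the equivalent norms $|f|_k^2=\int z^m(|f'|^2+|k|^2|f|^2)\dd z$. Given a bounded matrix function $B(z)$, we define on $\cH_m$ the form
\[
b_k(f,h)=\int_0^\infty z^m\,\big[B(z)(nf'+\ii kf)\big]\cdot\overline{(nh'+\ii kh)}\dd z .
\]

\begin{lemma}\label{lem:half}
Let $\lambda$ be regular, and let $N^2$ be bounded near $x_0\in\partial M$.
\begin{itemize}
\item[(i)] Suppose that $V^{-1}$ tends to a constant matrix $B$ at $x_0$, and that $b_k$ defines an isomorphism $\cH_m\to\cH_m^*$ for every unit $k\perp n$. Then the local estimate holds at $x_0$.
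\item[(ii)] Suppose that $V^{-1}(\epsilon_jx)\to B(z)$ pointwise on $\RR^3_+$ for some sequence $\epsilon_j\to0+$, and that $b_{k_0}(f,\cdot)=0$ for some unit $k_0\perp n$ and some nonzero $f\in\cH_m$. Then the local estimate fails at $x_0$.
\end{itemize}
\end{lemma}

\begin{proof}
For a vector field $w$, let $[w]$ be the supremum of $|\int z^mw\cdot\nabla\bar\phi\dd x|$ over $\phi\in C_c^1(\overline{\RR^3_+})$ with $\|\nabla\phi\|_m=1$. This is a seminorm, and $[w]\le\|w\|_m$. We claim that for $\vp$ supported in $|x|\le\epsilon$, as $\epsilon\to0$,
\begin{equation}\label{eq:compare}
C^{-1}[V^{-1}\nabla\vp]-o(1)\|\vp\|_X\le\|\cB\vp\|_{X^*}\le C[V^{-1}\nabla\vp]+o(1)\|\vp\|_X .
\end{equation}
Let $\chi_\epsilon=\chi(\cdot/\epsilon)$, where $\chi$ is a smooth cutoff supported in $|x|<2$ and equal to $1$ near $|x|\le1$. The identity $\nabla\cdot(z^mx/|x|^2)=(m+1)z^m/|x|^2$ gives Hardy's inequality $\|\phi/|x|\|_m\le2\|\nabla\phi\|_m$. Since $|\nabla\chi_\epsilon|\le C/|x|$, multiplication by $\chi_\epsilon$ is bounded in the norm $\|\nabla\cdot\|_m$, uniformly in $\epsilon$. It is also uniformly bounded on $X$, as we see by first applying a fixed cutoff and using \eqref{eq:small}. We may therefore restrict both suprema in \eqref{eq:compare} to test functions supported in $|x|\le2\epsilon$. For those, \eqref{eq:small} gives
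\[
b(\vp,\phi)=r_0\int z^m\,(V^{-1}\nabla\vp)\cdot\nabla\bar\phi\dd x+o(1)\|\nabla\vp\|_m\|\nabla\phi\|_m ,
\]
which proves the claim.

The tangential Fourier transform identifies the completion of $C_c^1(\overline{\RR^3_+})$ in the norm $\|\nabla\cdot\|_m$ with the direct integral of the spaces $(\cH_m,|\cdot|_k)$. Writing $|\cdot|_{k,*}$ for the dual norms, we have
\begin{equation}\label{eq:planch}
\|\nabla\vp\|_m^2=\int|\hat\vp(k)|_k^2\dd k,\qquad [B\nabla\vp]^2=\int|b_k(\hat\vp(k),\cdot)|_{k,*}^2\dd k .
\end{equation}
In case (i), compactness of the unit circle and scaling in $z$ give $|f|_k\le C|b_k(f,\cdot)|_{k,*}$ for all $k\ne0$. Hence $\|\nabla\vp\|_m\le C[B\nabla\vp]$, and \eqref{eq:compare} yields the local estimate.

In case (ii), let $\delta>0$. Take $\hat\vp(k)=a(k)f$, with $a$ smooth and supported close to $k_0$, and then approximate $\vp$. By \eqref{eq:planch} we obtain $\vp\in C_c^1(\overline{\RR^3_+})$ with $\|\nabla\vp\|_m=1$ and $[B\nabla\vp]\le\delta$. For $\vp_j=\vp(\cdot/\epsilon_j)$, scaling and dominated convergence give
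\[
[V^{-1}\nabla\vp_j]/\|\nabla\vp_j\|_m=[V^{-1}(\epsilon_j\,\cdot)\nabla\vp]\le\delta+o(1).
\]
As $\delta$ is arbitrary, \eqref{eq:compare} shows that the local estimate fails.
\end{proof}

\section{Essential spectrum and inertia-gravity modes}\label{sec:main}

The dispersion relations of inertia-gravity waves in the interior and along a wall lead to the following sets.

\begin{definition}
Let $Q=4\Omega\Omega^T+N^2\Id-\sN$, so that $\xi\cdot Q\xi=4(\Omega\cdot\xi)^2+N^2|\xi\times\hat g|^2$ for $\xi\in\RR^3$. We define the subsets of $\RR$
\begin{align*}
\cI&=\overline{\{\xi\cdot Q(x)\xi\ :\ x\in M,\ |\xi|=1\}},\\
\cJ&=\{l\cdot\sN(x)l\ :\ x\in\Gamma,\ l\perp n(x),\ |l|=1\}.
\end{align*}
\end{definition}

The quantities $\beta_\pm$ in the next lemma are those of \cite{dHHI,VCdV}.

\begin{lemma}\label{lem:algebra}
The eigenvalues of $Q$ are $N^2$ and
\[
\beta_\pm=\tfrac12\Big(N^2+4|\Omega|^2\pm\sqrt{(N^2+4|\Omega|^2)^2-16\,\Omega\cdot\sN\Omega}\Big),
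\]
and $\min(0,N^2)\le Q\le\beta_+$. The determinant and the adjugate of $V$ are
\begin{align}
\det V&=\lambda^2(\lambda^2+\beta_+)(\lambda^2+\beta_-),\label{eq:det}\\
\adj V&=\lambda^2(\lambda^2+Q)-2\lambda R_{(\lambda^2+\sN)\Omega}.\label{eq:adj}
\end{align}
The set $\cI$ is a closed interval, and it contains $[0,4|\Omega|^2]$ if $\Sigma\ne\emptyset$.
\end{lemma}

\begin{proof}
A plane containing $\Omega$ and $g$ is invariant under $Q$, and its normal is an eigenvector with eigenvalue $N^2$. On the plane, $Q$ has trace $N^2+4|\Omega|^2$ and determinant $4\,\Omega\cdot\sN\Omega$. Testing with a vector in the plane orthogonal to $g$ gives $\beta_+\ge N^2$. The lower bound for $Q$ is clear from its definition. For a symmetric matrix $T$ one has
\[
\det(T+R_w)=\det T+w\cdot Tw,\qquad \adj(T+R_w)=\adj T+ww^T-R_{Tw}.
\]
We obtain \eqref{eq:det} and \eqref{eq:adj} by taking $w=2\lambda\Omega$ and $T=\lambda^2+\sN$, for which $\adj T=\lambda^2(\lambda^2+N^2-\sN)$.

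The set $\cI$ is an interval because $M$ is connected. Taking $\xi=\hat g(x)$ and letting $x$ tend to $\Sigma$, we see that it contains $4(\Omega\cdot n)^2$ for every normal $n$ of $\Sigma$. A closed surface has normals in all directions.
\end{proof}

We can now state our main result.

\begin{theorem}\label{thm:main}
Assume (H1)--(H4). Then $A_2$ is self-adjoint, and
\begin{equation}\label{eq:main}
\sigma_{ess}(L)=\{0\}\cup\{\lambda\in\CC\ :\ -\lambda^2\in\cI\cup\cJ\}.
\end{equation}
\end{theorem}

We discuss some special cases before giving the proof. If there is a free surface, then $\cI$ is an interval containing $0$ and all values of $N^2$. Hence $\cJ\subset\cI$, and Lemma~\ref{lem:algebra} gives the endpoints of $\cI$.

\begin{corollary}\label{cor:cross}
Assume (H1)--(H4) and $\Sigma\ne\emptyset$. Then
\[
\sigma_{ess}(L)=\Big\{\nu\in\RR:\nu^2\le\sup_M\max(0,-N^2)\Big\}\cup\Big\{\ii\omega:\omega\in\RR,\ \omega^2\le\sup_M\beta_+\Big\},
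\]
where either supremum may be infinite.
\end{corollary}

In a polytrope of index $m$, the density is a multiple of $\psi^m$ and $c^2=\gamma\psi/(m+1)$. Therefore
\[
N^2=\Big(m-\frac{m+1}{\gamma}\Big)\frac{|g|^2}{\psi}.
\]
Condition (H1) says that the planet rotates below break-up, and (H2)--(H4) then hold for all $m,\gamma>0$. Since $\beta_+\geq N^2$, and since $\beta_+\le4|\Omega|^2$ where $N^2\le0$, we obtain \eqref{eq:poly}.

\begin{remark}
For a truncated planet with $\Gamma=\emptyset$, formula \eqref{eq:main} is \cite[Theorem 1]{dHHI}. The boundary intervals appearing there reduce to $\{0\}$ on a free surface, where $g$ is normal. On a wall they correspond to $\cJ$.
\end{remark}

\begin{remark}
Our hypotheses do not tie $\Omega$ to $\psi$, so we may put $\Omega=0$ in $F(\lambda)$ alone. Under the assumptions of Corollary~\ref{cor:cross}, the essential spectrum of $A_2$ is thus the smallest closed interval containing $0$ and the values of $N^2$. Unless $N^2\equiv0$, the spectrum of $A_2$ is uncountable and cannot consist of eigenvalues only. This answers \cite[Question 1]{Makino} in the negative for such stars.
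\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathfrak S$ denote the right side of \eqref{eq:main}. It is invariant under $\lambda\mapsto-\bar\lambda$.

\textbf{Step 1}: \textit{the Fredholm property outside $\mathfrak S$.} Let $\lambda\notin\mathfrak S$. Lemma~\ref{lem:key} below shows that $\lambda$ and $-\bar\lambda$ are regular and that the local estimates hold everywhere. By Lemma~\ref{lem:local} and Proposition~\ref{prop:dual}, $\cL_0(\lambda)$ is Fredholm. Applying this with $\Omega$ replaced by $0$ and $\lambda^2=\pm\ii$, and using Lemma~\ref{lem:K}, we find that $\cA\pm\ii$ are Fredholm. Lemma~\ref{lem:sa} now shows that $A_2$ is self-adjoint, that $\sigma_{ess}(L)$ is closed, and that $\sigma_{ess}(L)\subset\mathfrak S$.

\textbf{Step 2}: \textit{interior waves.} We adapt the Weyl sequences of \cite{CdV,dHHI}. Let $x_0\in M$ and $|\xi|=1$, and suppose that $\lambda^2(\lambda^2+\xi\cdot Q(x_0)\xi)=0$. By \eqref{eq:adj} this number is $\xi\cdot(\adj V(x_0))\xi$, the determinant of the compression of $V(x_0)$ to $\xi^\perp$. So there are $\alpha\in\CC$ and a nonzero $\eta\in\CC^3$ with $\xi\cdot\eta=0$ and $V(x_0)\eta=\alpha\xi$. Choose a nonzero $\chi\in C_c^\infty(\RR^3)$ and set
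\[
\chi_j=j^{3/2}\chi(j(x-x_0))\,e^{\ii j^2\xi\cdot x},\qquad
u_j=\frac{\rho(x_0)}{\ii j^2\rho}\,\big(\nabla\chi_j-s(x_0)\chi_j\big)\times(\eta\times\xi).
\]
Then $u_j=\chi_j\eta+o(1)$ in $H$. Moreover $\nabla\cdot(\rho u_j)=s(x_0)\cdot\rho u_j$, so that $D^*u_j=c^2(s-s(x_0))\cdot u_j\to0$ in $Y$. Thus $\|u_j\|_\cE\simeq1$ and $u_j\rightharpoonup0$ in $\cE$. The functions $\phi_j=\alpha\chi_j/(\ii j^2)$ tend to zero in $Y$, and $Vu_j-D\phi_j\to0$ in $H$. By \eqref{eq:Dstar}, the value of $\cL_0(\lambda)u_j$ on $v\in\cE$ is
\[
(D^*u_j+\phi_j,D^*v)_Y+\langle Vu_j-D\phi_j,v\rangle=o(1)\|v\|_\cE .
\]
Hence $\lambda\in\sigma_{ess}(L)$. By closedness, $\sigma_{ess}(L)$ contains $0$ and all $\lambda$ with $-\lambda^2\in\cI$.

\textbf{Step 3}: \textit{waves along the wall.} Let $\lambda\ne0$ and $-\lambda^2\in\cJ\setminus\cI$. Then $\lambda$ is regular by Lemma~\ref{lem:key}. There are $x_0\in\Gamma$ and an orthonormal frame $k,l,n$ at $x_0$ with $l\cdot V(x_0)l=0$. Put $B=V(x_0)^{-1}$. The vector $\zeta=V(x_0)l$ is a nonzero complex combination of $k$ and $n$, and $\zeta\cdot B\zeta=0$. By \eqref{eq:adj} and $-\lambda^2\notin\cI$, it is not a multiple of a real vector. After replacing $k$ by $-k$ if necessary, $\zeta$ is therefore a multiple of $k+\tau n$ with $\Im\tau>0$. For $f=e^{\ii\tau z}\in\cH_0$, the vector $B(nf'+\ii kf)$ is parallel to $l$, and so $b_k(f,\cdot)=0$. By Lemma~\ref{lem:half}(ii), Lemma~\ref{lem:local} and Proposition~\ref{prop:dual}, $\lambda\in\sigma_{ess}(L)$.
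\end{proof}

It remains to prove the local estimates, which are the core of the argument.

\begin{lemma}\label{lem:key}
Assume (H1)--(H4), $\lambda\ne0$ and $-\lambda^2\notin\cI$. Then $\lambda$ is regular, and the local estimate holds at every point of $M\cup\Sigma$. If $-\lambda^2\notin\cJ$, it also holds at every point of $\Gamma$.
\end{lemma}

\begin{proof}
By \eqref{eq:det}, $|\det V|\ge|\lambda|^2\operatorname{dist}(-\lambda^2,\cI)^2$. So $\widetilde V^{-1}$ is bounded on every set on which $N^2$ is bounded. The remaining points of $\oM$ occur in Cases 3 and 5, where we bound $\widetilde V^{-1}$ directly. Regularity then follows by compactness.

The set $\lambda^2+\cI$ is closed and convex and does not contain $0$. By \eqref{eq:adj}, whenever $\sN$ has a finite limit at $x_0$, the limit $B$ of $V^{-1}$ satisfies
\begin{equation}\label{eq:elliptic}
\Re(\theta\,\xi\cdot B\xi)>0\quad\text{for some }\theta\in\CC\text{ and all }\xi\in\RR^3\setminus\{0\}.
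\end{equation}
Below, $\vp\in C^1(\oM)$ is supported within distance $\epsilon$ of $x_0$, and $o(1)$ refers to $\epsilon\to0$. By (H4), Cases 3--5 cover $\Sigma$.

\textbf{Case 1}: \textit{$x_0\in M$.} The antisymmetric part of $B$ contributes nothing to $\int(B\nabla\vp)\cdot\nabla\bar\vp\dd x$. Hence \eqref{eq:elliptic} and Poincar\'e's inequality give $\Re(\theta b(\vp,\vp))\ge(C^{-1}-o(1))\|\vp\|_X^2$.

\textbf{Case 2}: \textit{$x_0\in\Gamma$ and $-\lambda^2\notin\cJ$.} In an orthonormal frame $k,l,n$, Jacobi's formula for the minors of an inverse gives
\[
B_{nn}B_{kk}-B_{nk}B_{kn}=\frac{\lambda^2+l\cdot\sN(x_0)l}{\det V(x_0)}\ne0,
\]
where $B_{nk}=n\cdot Bk$ and so on. The local estimate follows from Lemma~\ref{lem:lop} below, with $m=0$, and Lemma~\ref{lem:half}(i).

\textbf{Case 3}: \textit{$x_0\in\Sigma$ and $\min(N^2,0)\to0$ at $x_0$.} Suppose first that $\Re\lambda\ne0$, and let $\theta=\lambda/\Re\lambda$. Near $x_0$ we have $N^2\ge-|\lambda|^2/2$, and so for $w\in\CC^3$,
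\[
\Re(\bar\theta\,Vw\cdot\bar w)=|\lambda|^2|w|^2+\sN w\cdot\bar w\ge C^{-1}\,Ww\cdot\bar w .
\]
Thus the Hermitian part of $\bar\theta\widetilde V$ is uniformly positive, and $\widetilde V^{-1}$ is bounded near $x_0$. Since $\widetilde V$ is bounded, the Hermitian part of $\theta\widetilde V^{-1}$ is uniformly positive too. As $\Re\theta=1$, we get $\Re(\theta b(\vp,\vp))\ge C^{-1}\|\vp\|_X^2$.

Suppose next that $\lambda=\ii\omega$ with $\omega$ real. Since $0\in\cI$, we have $\omega^2>\sup\cI$. In particular $N^2$ is bounded near $x_0$. For real $\omega'$ with $|\omega'|\ge|\omega|$, the matrix $F(\ii\omega')+\sN$ is Hermitian, and it is invertible by \eqref{eq:det}. It is negative definite for large $|\omega'|$, and hence for $\omega'=\omega$. Therefore $-V^{-1}\ge C^{-1}$ near $x_0$, and \eqref{eq:small} gives $-b(\vp,\vp)\ge(C^{-1}-o(1))\|\vp\|_X^2$.

\textbf{Case 4}: \textit{$x_0\in\Sigma$ and $N^2\to N_0^2\in(-\infty,0)$ at $x_0$.} Here $\sN\to N_0^2nn^T$. Let $Q_0$ be the limit of $Q$, and let $\Omega_k,\Omega_l,\Omega_n$ be the components of $\Omega$ in an orthonormal frame $k,l,n$. By \eqref{eq:adj}, after multiplying $B$ by a nonzero constant,
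\begin{gather*}
B_{nn}=\lambda^2+4\Omega_n^2,\qquad B_{kk}=\lambda^2+N_0^2+4\Omega_k^2,\\
\tfrac12(B_{nk}+B_{kn})=4\Omega_n\Omega_k,\qquad \tfrac12(B_{nk}-B_{kn})=\pm2\lambda\Omega_l .
\end{gather*}
If $b_k$ is not an isomorphism, Lemma~\ref{lem:lop} gives $\vartheta\in(0,1]$ such that
\begin{equation}\label{eq:disp}
(\lambda^2+4\Omega_n^2)(\lambda^2+N_0^2)+4\lambda^2(\Omega_k^2+\vartheta^2\Omega_l^2)=0 .
\end{equation}
As $k'$ ranges over the unit vectors orthogonal to $n$, the quantity $(\Omega\cdot k')^2$ takes all values in $[0,\Omega_k^2+\Omega_l^2]$. Choose $k'$ so that it equals $\Omega_k^2+\vartheta^2\Omega_l^2$. The left side of \eqref{eq:disp} is then the determinant of the compression of $\lambda^2+Q_0$ to the plane spanned by $n$ and $k'$. This forces $-\lambda^2\in\cI$, a contradiction. So every $b_k$ is an isomorphism, and Lemma~\ref{lem:half}(i) applies.

\textbf{Case 5}: \textit{$x_0\in\Sigma$ and $N^2\to-\infty$ at $x_0$.} The planet is untruncated. Put $\Omega_n=\Omega\cdot n(x_0)$. The interval $\cI$ contains $(-\infty,4\Omega_n^2]$, so that
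\begin{equation}\label{eq:alpha}
\alpha=(\lambda^2+4\Omega_n^2)^{-1}\in\CC\setminus[0,\infty).
\end{equation}
Let $P=\Id-\hat g\hat g^T$. As $x\to x_0$ we have $W^{-1/2}=P+o(1)$, and $PR_\Omega P=(\Omega\cdot\hat g)R_{\hat g}$. Using $R_{\hat g}^2=-P$, we find
\begin{align*}
\widetilde V&=\lambda^2P+2\lambda\Omega_nR_{\hat g}-\hat g\hat g^T+o(1),\\
\widetilde V^{-1}&=\alpha\big(P-2\lambda^{-1}\Omega_nR_{\hat g}\big)-\hat g\hat g^T+o(1).
\end{align*}
In particular $\widetilde V^{-1}$ is bounded near $x_0$. We may replace $R_{\hat g}$ by $R_g/|g(x_0)|$, and this term then drops out of $b(\vp,\vp)$. Indeed, $\rho g=\nabla p$ for the pressure $p=\int_0^\psi r$, which vanishes on $\Sigma$, while $\nabla\vp\times\nabla\bar\vp$ is divergence free. So
\[
\int_M\rho\,(g\times\nabla\vp)\cdot\nabla\bar\vp\dd x=\int_M\nabla p\cdot(\nabla\vp\times\nabla\bar\vp)\dd x=0,
\]
first for smooth $\vp$ and then by approximation. Now set
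\[
I_h=\int_M\rho\,|P\nabla\vp|^2\dd x,\qquad I_v=\int_M\rho\,\frac{|\hat g\cdot D\vp|^2}{1+|N^2|}\dd x,\qquad I_0=\|\vp\|_Y^2 .
\]
Since $Ps=0$, we have $\|\vp\|_X^2=I_h+I_v+I_0$ and
\begin{equation}\label{eq:split}
-b(\vp,\vp)=-\alpha I_h+I_v-I_0+o(1)\|\vp\|_X^2 .
\end{equation}

The term $I_0$ has the wrong sign, and for polytropes it is of the same order as $I_v$. To control it, we integrate the divergence of $\rho|\vp|^2g/|g|^2$. This field vanishes on $\Sigma$ and has integrable derivatives. We insert
\[
g\cdot\nabla\rho=\rho\,(N^2+|g|^2c^{-2}),\qquad g\cdot\nabla\vp=g\cdot D\vp-N^2\vp ,
\]
and obtain, because $N^2<0$ on the support of $\vp$,
\[
\int_M\rho\Big(\frac1{c^2}+\frac{|N^2|}{|g|^2}+\nabla\cdot\frac{g}{|g|^2}\Big)|\vp|^2\dd x=-2\Re\int_M\frac{\rho}{|g|}\,\bar\vp\;\hat g\cdot D\vp\dd x .
\]
For any $t>1$, the right side is at most
\[
t\int_M\rho\,\frac{1+|N^2|}{|g|^2}\,|\vp|^2\dd x+\frac{I_v}{t}.
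\]
By \eqref{eq:near}, there is $\delta>0$ such that $c^2|N^2|/|g|^2=1-c^2r'/r\le1-\delta$ near $x_0$. Also $\int_M\rho|\vp|^2\dd x=o(1)I_0$, because $c\to0$. It follows that
\[
t\,\big[1-(t-1)(1-\delta)-o(1)\big]\,I_0\le I_v .
\]
The function $t[1-(t-1)(1-\delta)]$ equals $1$ at $t=1$ and has derivative $\delta$ there. Fixing $t$ slightly larger than $1$, we conclude that $I_v-I_0\ge C^{-1}(I_v+I_0)$ for small $\epsilon$. By \eqref{eq:alpha} there is $\theta$ with $\Re\theta>0$ and $\Re(-\theta\alpha)>0$. Then \eqref{eq:split} gives $\Re(-\theta b(\vp,\vp))\ge(C^{-1}-o(1))\|\vp\|_X^2$.
\end{proof}

Cases 2 and 4 used the following weighted form of the Lopatinskii condition.

\begin{lemma}\label{lem:lop}
Let $B$ be a constant matrix satisfying \eqref{eq:elliptic}, let $k\perp n$ be a unit vector, and put $B_s=\frac12(B_{nk}+B_{kn})$ and $B_a=\frac12(B_{nk}-B_{kn})$. If $b_k$ does not define an isomorphism $\cH_m\to\cH_m^*$, then
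\[
B_{nn}B_{kk}-B_s^2+\vartheta^2B_a^2=0 .
\]
Here $\vartheta=1$ if $m=0$, and $\vartheta=m/(m+2j)$ for some integer $j\ge0$ if $m>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:elliptic}, the symmetric part of $\theta B$ gives a coercive form on $\cH_m$. The antisymmetric part of $B$ contributes $\ii B_a\int z^m(f\bar h)'\dd z$. This has rank at most one if $m=0$. If $m>0$, it equals $-\ii mB_a\int z^{m-1}f\bar h\dd z$, and it is compact because $\cH_m\to L^2(z^{m-1}\dd z)$ is. To see this, note that the tail $z>R$ contributes at most $|f|_k^2/R$. For $z<1$,
\[
z^{m-1}|f(z)|^2\le C|f|_k^2\;z^{m-1}\Big(1+\int_z^1y^{-m}\dd y\Big),
\]
and the right side is integrable, so dominated convergence applies to weakly null sequences. Thus $b_k$ is Fredholm of index zero, and there is a nonzero $f\in\cH_m$ with $b_k(f,\cdot)=0$.

Consider the polynomial $\pi(t)=B_{nn}t^2+2\ii B_st-B_{kk}$. For real $\tau$ we have $\pi(\ii\tau)=-(k+\tau n)\cdot B(k+\tau n)$. Along the segment from $\theta B$ to $\Id$, it therefore keeps degree two and has no imaginary root. Since it ends at $t^2-1$, the polynomial $\pi$ has a root $t_+$ with $\Re t_+>0$. The number $\varsigma=B_{nn}t_++\ii B_s$ satisfies
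\[
\pi'(t_+)=2\varsigma,\qquad \varsigma^2=B_{nn}B_{kk}-B_s^2,\qquad B_{nn}t_++\ii B_{kn}=\varsigma-\ii B_a .
\]

Let $m>0$. The function $U(t)=\int_0^\infty z^{m-1}fe^{-tz}\dd z$ is holomorphic and not identically zero in $\Re t>0$, and
\[
\int_0^\infty z^mfe^{-tz}\dd z=-U',\qquad \int_0^\infty z^mf'e^{-tz}\dd z=-mU-tU' .
\]
With $\bar h=e^{-tz}$, the equation $b_k(f,h)=0$ becomes
\[
\pi(t)U'(t)+m(B_{nn}t+\ii B_{kn})U(t)=0 .
\]
Let $j\ge0$ be the order of vanishing of $U$ at $t_+$. The coefficient of $(t-t_+)^j$ gives $2j\varsigma+m(\varsigma-\ii B_a)=0$, that is, $\varsigma=\ii\vartheta B_a$. Squaring proves the claim.

If $m=0$, the same test functions give $\pi(t)\int_0^\infty fe^{-tz}\dd z=(B_{nn}t+\ii B_{kn})f(0)$. Hence $f(0)\ne0$, and $t=t_+$ gives $\varsigma=\ii B_a$.
\end{proof}

\section{Full spectrum}

The strip bound of Dyson and Schutz \cite{DS}, proved for truncated planets in \cite{dHHI}, persists even when $A_2$ is not bounded below.

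\begin{proposition}\label{prop:full}
Assume (H1)--(H4). Then
\[
\sigma(L)\subset\ii\RR\cup\{\lambda\in\CC:|\Im\lambda|\le|\Omega|\}.
\]
Outside $\sigma_{ess}(L)$, the operator $L(\lambda)$ has index zero, and the spectrum consists of isolated eigenvalues of finite multiplicity.
\end{proposition}

\begin{proof}
If $\cL(\lambda)u=0$, then pairing with $u$ and taking imaginary parts gives
\begin{equation}\label{eq:imag}
\Re\lambda\,\big(\Im\lambda\,\|u\|^2+\Im\langle R_\Omega u,u\rangle\big)=0 .
\end{equation}
For $\Re\lambda\ne0$ and $|\Im\lambda|>|\Omega|$, both $\cL(\lambda)$ and its adjoint $\cL(-\bar\lambda)$ are thus injective. They are Fredholm by Theorem~\ref{thm:main}, and hence invertible. Every component of $\CC\setminus\sigma_{ess}(L)$ contains an open quadrant, and therefore contains such points. The analytic Fredholm theorem and Lemma~\ref{lem:sa} complete the proof.
\end{proof}

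\section{Essential spectrum away from the axes}

We finally show that Theorem~\ref{thm:main} is false without (H4). The example has a sequence of thin convective layers accumulating at the surface. Only the sound speed is changed, so the equilibrium equations are unaffected.

\begin{theorem}\label{thm:off}
Consider an untruncated planet satisfying (H1)--(H3), with $\Omega\ne0$. One can change $c$ in an arbitrarily thin collar of $\Sigma$ so that (H1)--(H3) still hold, $N^2$ is bounded, and
\[
\sigma_{ess}(L)\not\subset\RR\cup\ii\RR .
\]
\end{theorem}

\begin{proof}
Choose $x_0\in\Sigma$ with $n=n(x_0)$ orthogonal to $\Omega$, and a unit vector $k$ orthogonal to $n$ and $\Omega$. The span of $n$ and $k$ is invariant under $R_\Omega$. Fix a nonzero $q\in C_c^\infty((1,2))$ with $q\ge0$.

\textbf{Step 1}: \textit{an overstable mode on the half-line.} In this step, inner products are taken in the space of fields $u=u_nn+u_kk$ on $(0,\infty)$ that are square integrable for $z^m\dd z$. The subspace $\cG=\{nf'+\ii kf:f\in\cH_m\}$ is closed. Let $\Pi$ be the orthogonal projection onto $\cG^\perp$. For $u\in\cG^\perp$, the function $\Psi=z^mu_n$ satisfies $z^mu_k=\ii\Psi'$ and $\Psi(0)=0$. Conversely, every $\Psi\in C_c^\infty((0,\infty))$ arises in this way. Since $\|u\|$ controls $\|\Psi\|_{H^1(1,2)}$, the operator $T=\Pi\,q\,nn^T$ on $\cG^\perp$ is compact, nonnegative and nonzero.

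The function $z^{-m}|\Psi|^2$ is integrable, and it tends to zero at $z=0$ by the Cauchy-Schwarz inequality. Integration by parts therefore gives, for nonzero $u\in\cG^\perp$,
\begin{equation}\label{eq:coriolis}
\langle R_\Omega u,u\rangle=\pm\ii|\Omega|\int_0^\infty z^{-m}(|\Psi|^2)'\dd z=\pm\ii m|\Omega|\int_0^\infty z^{-m-1}|\Psi|^2\dd z\ne0 .
\end{equation}
For $\tau>0$, consider on $\cG^\perp\oplus\cG^\perp$ the operator
\[
\begin{pmatrix}0&\Id\\ T&-2\tau^{-1/2}\,\Pi R_\Omega\end{pmatrix}.
\]
Its norm limit as $\tau\to\infty$ has compact square, and has $\|T\|^{1/2}>0$ as an isolated eigenvalue of finite algebraic multiplicity. Such eigenvalues persist under small perturbations \cite[Chapter IV, \S3.5]{Kato}. We may thus fix $\tau$ so large that there is an eigenvalue $\zeta$ with $\Re\zeta>0$. With $\lambda=\tau^{1/2}\zeta$, we obtain a nonzero $u\in\cG^\perp$ such that
\[
\Pi V_\infty u=0,\qquad V_\infty(z)=F(\lambda)-\tau q(z)\,nn^T .
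\]
The imaginary part of $\langle V_\infty u,u\rangle=0$ is the relation \eqref{eq:imag}. By \eqref{eq:coriolis} it forces $\Im\lambda\ne0$. Hence $\lambda^2\notin\RR$, and $B=V_\infty^{-1}$ is bounded by \eqref{eq:det}. Since $V_\infty u\in\cG$, we can write $V_\infty u=nf'+\ii kf$ with a nonzero $f\in\cH_m$. Then $b_k(f,\cdot)=0$, because $u\perp\cG$.

\textbf{Step 2}: \textit{the planet.} Let $\epsilon_j=2^{-j^2}$ and $z=\psi/|g(x_0)|$. In a thin collar of $\Sigma$, define $c$ by
\[
\frac1{c^2}=\frac{r'(\psi)}{r(\psi)}+\frac{\tau}{|g(x_0)|^2}\sum_{j\ge1}q(z/\epsilon_j),
\]
and join it to the original sound speed with a cutoff. The summands have disjoint supports. So $c^2\simeq\psi$, and near $\Sigma$
\[
N^2=-\tau\,\frac{|g|^2}{|g(x_0)|^2}\sum_{j\ge1}q(z/\epsilon_j)
\]
is bounded. Lemma~\ref{lem:sa} applies, and $\lambda$ is regular by \eqref{eq:det}. Since $\epsilon_{j+1}/\epsilon_j\to0$, we have $V^{-1}(\epsilon_jx)\to B(z)$ pointwise on $\RR^3_+$ in the flattened coordinates at $x_0$. Lemma~\ref{lem:half}(ii), Lemma~\ref{lem:local} and Proposition~\ref{prop:dual} give $\lambda\in\sigma_{ess}(L)$.
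\end{proof}

\section{Discussion}

Our results show when truncation is a faithful approximation of the essential spectrum. By Corollary~\ref{cor:cross}, under (H4) the essential spectrum of an untruncated planet is the closure of the union of those of its truncations along level surfaces of $\psi$. For the planets of Theorem~\ref{thm:off} this fails, since every truncation has its essential spectrum on the axes.

Even under (H4), the surface can change the qualitative picture. In a stably stratified polytrope the essential spectrum fills the imaginary axis, so every oscillatory acoustic eigenvalue is embedded in it. The spectral separation between acoustic and inertia-gravity modes is then a consequence of truncation. In a neutral or superadiabatic polytrope the spectrum at frequencies above $2|\Omega|$ remains discrete, by Proposition~\ref{prop:full}, although in the superadiabatic case the growth rates are unbounded.

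We have not determined the whole essential spectrum when (H4) fails; Lemma~\ref{lem:half}(ii) only provides a way to find points in it. Nor have we treated elastic cores or mantles, differential rotation, or the spectral type inside the essential spectrum.

\appendix

\section{The energy space}\label{app:domain}

Here we compare $\cE$ with the form domains used in earlier work.

\begin{lemma}
Let $\Gamma=\emptyset$.
\begin{itemize}
\item[(i)] In the truncated case, $C^\infty(\oM)^3$ is dense in $\cE$.
\item[(ii)] In the untruncated case, $C_c^\infty(M)^3$ is dense in $\cE$ if $N^2$ is bounded, or if $|N^2|\simeq1/\psi$ near $\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u\in\cE$ be orthogonal to the class in question, and let $\vp$ be the restriction of $D^*u$ to $M$. Testing with compactly supported fields gives $D\vp=-Wu\in H_-$ in the sense of distributions. It suffices to show that $(D\vp,-D^*u)$ belongs to $X\subset H_-\oplus Y$. For then \eqref{eq:Dstar} gives $\|D^*u\|_Y^2=\langle u,D\vp\rangle=-\|u\|_+^2$, and $u=0$.

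In case (i), $\vp\in H^1(M)$, and testing with $C^\infty(\oM)^3$ shows that its trace is $D^*u|_\Sigma$. We conclude by the density of $C^1(\oM)$ in $H^1(M)$.

In case (ii) with $N^2$ bounded, $\vp$ lies in the Sobolev space $H^1(M,\rho\dd x)$. Smooth functions on $\oM$ are dense in this space, since $\rho$ is comparable to a positive power of the distance to the boundary \cite[Section 7]{Kufner}. The space embeds in $Y$ by \eqref{eq:1d}, and the conclusion follows. If instead $|N^2|\simeq1/\psi$, we cut $\vp$ off near $\Sigma$ with $\chi(\psi/\epsilon)$, where $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. The gradient of this cutoff is parallel to $g$, so
\[
\|\vp\nabla[\chi(\psi/\epsilon)]\|_-^2\le C\int_{\epsilon<\psi<2\epsilon}|\vp|^2\dd\mu\to0 .
\]
Mollification finishes the proof.
\end{proof}

In the truncated case, smooth fields satisfy
\begin{multline*}
a_2(u,u)=\int_M\Big(\rho c^2|\nabla\cdot u|^2+2\rho\Re\big[(g\cdot u)\nabla\cdot\bar u\big]+(\nabla\rho\cdot u)(g\cdot\bar u)\Big)\dd x\\
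+\int_\Sigma\rho|g|\,|n\cdot u|^2\dd S+\langle Ku,u\rangle ,
\end{multline*}
and $\|u\|_\cE^2\simeq\|u\|^2+\|\nabla\cdot u\|_{L^2(M)}^2+\|n\cdot u\|_{L^2(\Sigma)}^2$. By (i), our form and its domain are exactly those of \cite{dHHI}. By (ii), $A_2$ is the Friedrichs realization obtained from $C_c^\infty(M)^3$ for stably stratified polytropes and whenever $N^2$ is bounded, as in \cite{Makino}.

\end{document}
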